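\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\rhat}{\widehat{\rho}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainA}{Theorem \ref{thm:structure}}
\newtheorem*{MainB}{Theorem \ref{thm:realize}}
\newtheorem*{MainC}{Theorem \ref{thm:resurgence}}
\newtheorem*{MainD}{Theorem \ref{thm:skolem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
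\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{The Containment Problem for ideals with Noetherian symbolic Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal with Noetherian symbolic Rees algebra, and let $\beta_I(s)$ be the largest $r$ with $I^{(s)}\subseteq I^r$. We prove that $\beta_I$ is the sum of a linear function and a bounded function which is eventually periodic in characteristic zero and $p$-automatic in characteristic $p$. The proof expresses containments as the vanishing of terms of linear recurrences. Conversely, we realize the zero set of any linear recurrence over an infinite field, up to finitely many initial terms, as a set of containments for a subspace arrangement. In particular, periodicity fails in positive characteristic.

It follows that over $\QQ$ the Containment Problem for these ideals is algorithmically equivalent to the Skolem Problem, whose decidability was recently announced. Independently of that announcement, we give an algorithm for their resurgence. It applies to all monomial ideals and all matroid configurations.
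\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a nonzero proper ideal of $S=\KK[x_1,\ldots,x_n]$, where $\KK$ is a field, and let $I^{(s)}=\bigcap_{P\in\mathrm{Ass}(I)}(I^sS_P\cap S)$ be its $s$-th symbolic power. The \emph{Containment Problem} asks for all pairs $(s,r)$ with $I^{(s)}\subseteq I^r$. Equivalently, it asks for the \emph{containment function}
\[
\beta_I(s):=\max\{r\ge 0~:~I^{(s)}\subseteq I^r\}.
\]
The theorems of Ein--Lazarsfeld--Smith and Hochster--Huneke \cite{ELS,HH} give a uniform linear lower bound for $\beta_I$. For an individual ideal, most work has concentrated on two numbers extracted from $\beta_I$. These are the \emph{resurgence} of Bocci--Harbourne \cite{BH} and the \emph{asymptotic resurgence} of Guardo--Harbourne--Van Tuyl \cite{GHV}:
\[
\rho(I)=\sup\Big\{\frac sr~:~I^{(s)}\not\subseteq I^r\Big\},\qquad
\rhat(I)=\sup\Big\{\frac sr~:~I^{(st)}\not\subseteq I^{rt}\text{ for all }t\gg0\Big\}.
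\]
DiPasquale, Fouli and Kumar \cite{DFK}, motivated by matroid configurations, compute $\rhat$ for many ideals attached to matroids. They point out that they know of no algorithm for $\rho$, even for monomial ideals.

In this paper we study the entire function $\beta_I$ when the \emph{symbolic Rees algebra} $\bigoplus_{s\ge0}I^{(s)}$ is Noetherian. This holds for monomial ideals \cite{HHT}, and hence for matroid configurations \cite{GHMN}. The closest earlier result is due to DiPasquale and Drabkin \cite{DD}. Building on \cite{DFMS}, they show under this hypothesis that $\rho(I)$ and $\rhat(I)$ are rational. They also show that a finite search finds $\rho(I)$ provided that $\rho(I)>\rhat(I)$. H\`a, Kumar, Nguyen and Nguyen \cite{HKNN} identify the limit of $\beta_I(s)/s$ as $1/\rhat(I)$.

Our first result, proved in Section~\ref{sec:structure}, describes what remains when this linear term is subtracted. A function is \emph{$p$-automatic} if a finite automaton computes it from the base $p$ digits of its argument.

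\begin{MainA}
Let $I$ be a nonzero proper ideal with Noetherian symbolic Rees algebra in a Noetherian domain containing a field. The function $\beta_I(s)-s/\rhat(I)$ is eventually periodic in characteristic zero, and $p$-automatic in characteristic $p>0$.
\end{MainA}

Thus in characteristic zero the Containment Problem for $I$ has a finite answer, consisting of a slope, a period, and a finite table of values. The same proof answers, for domains containing $\QQ$, a question of Ciuperc\u{a}, Enescu and Spiroff \cite{CES} about the powers of two ideals (Corollary~\ref{cor:CES}).

One might expect periodicity to follow formally from finite generation, as it does for Hilbert functions. Our proof instead uses the Skolem--Mahler--Lech theorem on the zeros of linear recurrences. In Section~\ref{sec:realize} we show that this cannot be avoided.

\begin{MainB}
Let $(u_j)_{j\ge0}$ be a linear recurrence over an infinite field $\KK$ whose characteristic polynomial has nonzero constant term. There are a homogeneous radical ideal $I$ in a polynomial ring over $\KK$ and increasing arithmetic progressions $(s_j)$, $(r_j)$ such that
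\[
I^{(s_j)}\subseteq I^{r_j}\iff u_j=0\qquad\text{for all }j\ge0.
\]
The symbolic Rees algebra of $I$ is generated in degrees one and two, and over $\overline\KK$ the ideal $I$ defines a union of linear subspaces of codimension two and three.
\end{MainB}

In particular, in characteristic $p$ there is such an ideal for which the $j$-th containment holds exactly when $j$ is a power of $p$ (Example~\ref{ex:lech}).

Section~\ref{sec:algorithms} concerns algorithms. We first show that finitely many containments decide whether $\rho(I)=\rhat(I)$. This is the case that the search in \cite{DD} does not detect.

\begin{MainC}
Let $\KK$ be a computable field. There is an algorithm which computes $\rho(I)$ from a finite set of generators of the symbolic Rees algebra of $I\subset\KK[x_1,\ldots,x_n]$.
\end{MainC}

Computing all of $\beta_I$ is a deeper matter. The \emph{Skolem Problem} asks whether a given integer linear recurrence has a zero term.

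\begin{MainD}
The following are equivalent.
\begin{enumerate}
\item There is an algorithm which, given finitely many generators of the symbolic Rees algebra of an ideal $I\subset\QQ[x_1,\ldots,x_n]$, computes the slope, a period and a preperiod of $\beta_I$.
\item The Skolem Problem is decidable.
\end{enumerate}
\end{MainD}

Proofs of (2) appeared in December 2026 in the preprints \cite{Bac,Sko}. Combined with either of them, Theorem~\ref{thm:skolem} solves the Containment Problem algorithmically for every ideal over $\QQ$ with Noetherian symbolic Rees algebra. None of our proofs uses these preprints. We close with some remarks in Section~\ref{sec:remarks}.

\section{Background}\label{sec:background}

We write $\NN=\{0,1,2,\ldots\}$, $c_+=\max\{c,0\}$, and $|\bn|=\sum n_i$ for $\bn\in\NN^m$. Powers of an ideal with exponent at most zero are the unit ideal.

\subsection{Linear recurrences}
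A sequence $(u_j)_{j\ge0}$ in a module over a ring $A$ is a \emph{linear recurrence} with characteristic polynomial $\phi=\sum_i\phi_iX^i\in A[X]$ if $\phi$ is monic of positive degree and $\sum_i\phi_iu_{j+i}=0$ for all $j$. We call an array $(u_\bn)_{\bn\in\NN^m}$ \emph{recurrent} if it is a linear recurrence in each index, with a characteristic polynomial that does not depend on the other indices. Over a field, a recurrent array has a rational generating function. The \emph{zero set} of an array is the set of indices where it vanishes.

\begin{Theorem}[Skolem--Mahler--Lech \cite{Lech}]\label{thm:SML}
The zero set of a linear recurrence over a field of characteristic zero is eventually periodic. It is finite if the sequence is not identically zero, its characteristic roots are nonzero, and no quotient of two distinct characteristic roots is a root of unity.
\end{Theorem}

The next result extends a theorem of Derksen \cite{Der} to several indices.

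\begin{Theorem}[{\cite[Theorems 1.4 and 1.5]{AB}}]\label{thm:AB}
Over a field of characteristic $p>0$, the set of indices of the vanishing coefficients of a rational power series in $m$ variables is a $p$-automatic subset of $\NN^m$. An automaton for it can be determined effectively.
\end{Theorem}

We also use that any set defined from $p$-automatic sets by addition, Boolean operations and quantifiers over $\NN$ is $p$-automatic \cite{BHMV}.

\subsection{The slope of a Noetherian filtration}\label{ss:slope}
In this subsection and in Section~\ref{sec:structure}, $S$ is a Noetherian domain and $I$ is a nonzero proper ideal. We fix ideals $S=\fa_0\supseteq\fa_1\supseteq\cdots$ with $\fa_s\fa_{s'}\subseteq\fa_{s+s'}$ and $0\ne\fa_1\subseteq\sqrt I$, and we assume that $\bigoplus_s\fa_s$ is a finitely generated $S$-algebra. The main example is $\fa_s=I^{(s)}$. Put $\beta(s)=\max\{r:\fa_s\subseteq I^r\}$. The facts below go back to Rees and Nagata \cite{Nag}; see also \cite{DD,DFMS}.

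Suppose the algebra has $\mu$ homogeneous generators of positive degree, and let $l$ be the least common multiple of their degrees. A monomial in the generators of degree at least $k:=\mu l$ is divisible by a pure power of degree $l$. Removing $\mu$ such factors gives
\begin{equation}\label{eq:veronese}
\fa_{s+k}=\fa_k\fa_s\qquad\text{for all }s\ge k.
\end{equation}

Recall that $I$ has finitely many \emph{Rees valuations} $v$. They are integer valued and positive on $I$, and $f\in\overline{I^r}$ if and only if $v(f)\ge rv(I)$ for each of them \cite[Chapter 10]{HS}.

\begin{Definition}
A pair $(a,b)$ of positive integers is \emph{critical} if $k\mid a$ and $\min_v v(\fa_a)/v(I)=b$, where $v$ runs over the Rees valuations of $I$.
\end{Definition}

Critical pairs exist, since $\fa_{kj}=\fa_k^j$ and $\min_vv(\fa_k)/v(I)$ is a positive rational number. Fix one and put $J=\fa_a$. By \eqref{eq:veronese},
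\begin{equation}\label{eq:J}
\fa_{s+aj}=\fa_sJ^j\qquad\text{for }s\ge a,\ j\ge0.
\end{equation}
Since $J\subseteq\overline{I^b}$, the ideal $I^b$ is a reduction of $I^b+J$. So there is an integer $e\ge1$ with
\begin{equation}\label{eq:reduction}
J^e\subseteq\sum_{i=1}^eI^{bi}J^{e-i}.
\end{equation}

\begin{Lemma}\label{lem:strip}
For every $s\ge1$ we have $bs/a-be<\beta(s)<bs/a+b$. If $\fa_s=I^{(s)}$ for all $s$, then $\rhat(I)=a/b$.
\end{Lemma}
\begin{proof}
Induction using \eqref{eq:reduction} gives $J^j\subseteq I^{b(j-e+1)}$ for all $j$. As $\fa_s\subseteq J^{\lfloor s/a\rfloor}$, the lower bound follows. For the upper bound, apply a Rees valuation with $v(J)=bv(I)$ to $J^{\lceil s/a\rceil}\subseteq\fa_s\subseteq I^{\beta(s)}$. The two bounds show that, for $t\gg0$, we have $\beta(st)<rt$ if $s/r<a/b$ and $\beta(st)\ge rt$ if $s/r>a/b$. This gives the last assertion.
\end{proof}

\section{From containments to linear recurrences}\label{sec:structure}

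Lemma~\ref{lem:strip} confines the problem to finitely many parallel lines in the $(s,r)$-plane. Along each line, we will express containment as the vanishing of a recurrent array in a module over the extended Rees algebra of $I$. We first pass from modules to fields. Primary decomposition is used in a similar way for recurrences over rings in \cite{DS}.

\begin{Lemma}\label{lem:fields}
Let $A$ be a Noetherian ring containing a field $\KK$, and let $(\xi_\bn)$ be a recurrent array in a finitely generated $A$-module $N$. Its zero set is a finite intersection of zero sets of recurrent arrays over fields of the same characteristic as $\KK$. If $A$ is a finitely generated $\KK$-algebra, these can be taken to be rational function fields over $\KK$.
\end{Lemma}
\begin{proof}
A primary decomposition of $0\subseteq N$ embeds $N$ in a finite direct sum of modules $N_i$, each with a single associated prime $P_i$. Then $N_i$ embeds in $V_i=(N_i)_{P_i}$, which is a finite module over the Artinian local ring $\Lambda_i=(A/\mathrm{ann}\,N_i)_{P_i}$. This ring has finite dimension over a subfield $L_i$. In general we take for $L_i$ a coefficient field. In the finitely generated case we take $L_i=\KK(T)$, where $T\subset A$ lifts a transcendence basis of $A/P_i$.

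If $\phi\in A[X]$ is monic, then $\Lambda_i[X]/\langle\phi\rangle$ has finite dimension over $L_i$. So $\phi$ divides, in $\Lambda_i[X]$, a monic polynomial with coefficients in $L_i$. Hence the coordinates of the image of $(\xi_\bn)$ in an $L_i$-basis of $V_i$ are recurrent arrays over $L_i$. Finally, $\xi_\bn=0$ if and only if all these coordinates vanish, for every $i$.
\end{proof}

\begin{Proposition}\label{prop:line}
Suppose $S$ contains a field. Let $G\subseteq S$ be an ideal, let $J\subseteq\overline{I^b}$, and let $r_0\in\ZZ$. The set
\[
\cZ(G,r_0):=\{j\in\NN~:~GJ^j\subseteq I^{r_0+bj}\}
\]
is eventually periodic in characteristic zero, and $p$-automatic in characteristic $p>0$.
\end{Proposition}
\begin{proof}
Both classes of sets are closed under finite intersection, so we may assume $G=\langle g\rangle$. Write $J=\langle f_1,\ldots,f_m\rangle$, and consider the rings
\[
\cR=S[It,t^{-1}]=\bigoplus_{r\in\ZZ}I^rt^r\quad\subseteq\quad B=\cR[f_1t^b,\ldots,f_mt^b].
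\]
Each $f_it^b$ is integral over $\cR$, so $B$ is a finite $\cR$-module. Put $c=(r_0)_+$. As $t^{-1}\in B$, the module $t^cB$ contains both $\cR$ and $t^{r_0}B$. Let $N=t^cB/\cR$, and for $\bn\in\NN^m$ let $\xi_\bn\in N$ be the class of
\[
gt^{r_0}(f_1t^b)^{n_1}\cdots(f_mt^b)^{n_m}.
\]
The equations of integral dependence of the $f_it^b$ show that $(\xi_\bn)$ is recurrent over $\cR$. By construction,
\begin{equation}\label{eq:xi}
j\in\cZ(G,r_0)\iff\xi_\bn=0\text{ for all }\bn\text{ with }|\bn|=j.
\end{equation}

In characteristic $p$, the zero set of $(\xi_\bn)$ is $p$-automatic by Lemma~\ref{lem:fields} and Theorem~\ref{thm:AB}. By \eqref{eq:xi}, so is $\cZ(G,r_0)$.

In characteristic zero we must reduce to a single index. Adjoin variables $Y=(Y_1,\ldots,Y_m)$ and put $F=\sum_iY_if_it^b$. The class of $gt^{r_0}F^j$ in the finite $\cR[Y]$-module $N[Y]$ is
\[
\eta_j=\sum_{|\bn|=j}\frac{j!}{n_1!\cdots n_m!}\,\xi_\bn Y^\bn.
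\]
The multinomial coefficients are units, so $\cZ(G,r_0)$ is the zero set of $(\eta_j)$ by \eqref{eq:xi}. Since $F$ is integral over $\cR[Y]$, the sequence $(\eta_j)$ is a linear recurrence. Now apply Lemma~\ref{lem:fields} and Theorem~\ref{thm:SML}.
\end{proof}

\begin{Theorem}\label{thm:structure}
Let $I$ be a nonzero proper ideal with Noetherian symbolic Rees algebra in a Noetherian domain containing a field. The function $\beta_I(s)-s/\rhat(I)$ is eventually periodic in characteristic zero, and $p$-automatic in characteristic $p>0$.
\end{Theorem}
\begin{proof}
We prove the statement for $\beta(s)-bs/a$, for any filtration as in Section~\ref{ss:slope}. Fix $s_0$ with $a\le s_0<2a$. By Lemma~\ref{lem:strip}, the function $j\mapsto\beta(s_0+aj)-bj$ takes integer values between $-be$ and $3b$. By \eqref{eq:J}, its value is at least $r_0$ if and only if $j\in\cZ(\fa_{s_0},r_0)$. So each of its finitely many level sets is a difference of two sets covered by Proposition~\ref{prop:line}. Interleaving the $a$ residue classes completes the proof.
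\end{proof}

For two ideals, Nagata \cite{Nag} proved that the function in the next corollary differs from a linear function by a bounded amount. Ciuperc\u{a}, Enescu and Spiroff \cite[Section 3]{CES} ask whether it eventually increases in a periodic way, and prove this under additional hypotheses.

\begin{Corollary}\label{cor:CES}
Let $I$ and $H\subseteq\sqrt I$ be nonzero proper ideals of a Noetherian domain containing $\QQ$, and let $\nu(s)=\max\{r:H^s\subseteq I^r\}$. Then $\nu(s+1)-\nu(s)$ is eventually periodic.
\end{Corollary}
\begin{proof}
Take $\fa_s=H^s$ in the proof of Theorem~\ref{thm:structure}.
\end{proof}

\section{From linear recurrences to containments}\label{sec:realize}

Throughout this section $P=\KK[x,y]$, and $P_i$ is the space of forms of degree $i$. We proceed in two steps. We first encode a linear recurrence in conditions of the form $y^n\in Q^j$, where $Q$ is an ideal of $P$. We then build a radical ideal whose containments are equivalent to such conditions.

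\subsection{Encoding a recurrence by binary forms}

\begin{Proposition}\label{prop:binary}
Let $(u_j)$ be a linear recurrence over an infinite field $\KK$, with characteristic polynomial $\phi$ such that $\phi(0)\ne0$. Put $D=2\deg\phi+4$. There is an ideal $Q\subset P$ such that
\[
y^{Dj+1}\in Q^j\iff u_{j-1}=0\qquad\text{for all }j\ge1.
\]
It is generated by at most $2D+3$ forms of degrees $D$ and $D+1$, each coprime to $xy$ and squarefree over $\overline\KK$.
\end{Proposition}
\begin{proof}
Let $\Lambda=\KK[X]/\langle\phi\rangle$. There is a linear map $\lambda:\Lambda\to\KK$ with $\lambda(X^j)=u_j$ for all $j\ge0$, and $X$ is a unit of $\Lambda$. For a form $F$, write $\overline F$ for the class of $F(X,1)$ in $\Lambda$. Let $\Phi$ be the homogenization of $\phi$. It is coprime to $y$, and $\overline F=0$ if and only if $\Phi\mid F$. Put $\chi=y^2\Phi$ and $d=\deg\chi$, so that $D=2d$.

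Choose $q\in P_D$ with $\overline q=X^{-1}$. Adding $x^{D-\deg\phi}\Phi$ if necessary, we may assume $y\nmid q$. Then $q$ and $\chi$ are coprime. Define
\[
W=\{F\in y^2P_{D-1}~:~\lambda(\overline F)=0\},\qquad Q_0=\langle\chi P_d,\ q\rangle,\qquad Q=Q_0+\langle W\rangle.
\]
We claim that, for $j\ge1$,
\begin{equation}\label{eq:Q0}
(Q_0^j)_{Dj+1}=\chi P_{Dj+1-d}+q^jP_1.
\end{equation}
The inclusion $\subseteq$ and the case $j=1$ are clear. If \eqref{eq:Q0} holds for $j$, then $Q_0^{j+1}$ contains
\[
(\chi P_d+\KK q)\cdot\chi P_{Dj+1-d}=\chi\cdot\langle\chi,q\rangle_{D(j+1)+1-d}.
\]
The complete intersection $\langle\chi,q\rangle$ contains all forms of degree at least $D+d-1$, and $D(j+1)+1-d\ge D+d+1$. This proves \eqref{eq:Q0} for $j+1$.

An element of $Q^j$ of degree $Dj+1$ is a combination of products of generators with at most one factor from $W$. Hence
\[
(Q^j)_{Dj+1}=\chi P_{Dj+1-d}+q^jP_1+q^{j-1}W.
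\]
Suppose $y^{Dj+1}=\chi E+q^j\ell+q^{j-1}F$ with $\ell\in P_1$ and $F\in W$. Then $y^2$ divides $q^j\ell$, so $\ell=0$. Passing to $\Lambda$ gives $\overline F=X^{j-1}$, and so $u_{j-1}=\lambda(\overline F)=0$.

Conversely, suppose $u_{j-1}=0$. Since $D\ge\deg\phi$, there is $F\in y^2P_{D-1}$ with $\overline F=X^{j-1}$. Then $F\in W$, and $y^{Dj+1}-q^{j-1}F$ is divisible by both $y^2$ and $\Phi$, hence by $\chi$. So $y^{Dj+1}\in Q^j$.

It remains to choose generators. The spaces $Q_D$ and $Q_{D+1}$ generate $Q$ and have total dimension at most $2D+3$. Each is a linear system without base points on $\mathbb P^1_{\overline\KK}$, so a general member is coprime to $xy\chi$. Each contains $\chi P_i$ for some $i\ge1$, so a double root at a given point outside $V(\chi)$ imposes two independent conditions. A general member is therefore squarefree. As $\KK$ is infinite, both spaces have bases consisting of such forms.
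\end{proof}

\subsection{A family of subspace arrangements}
Let $q_1,\ldots,q_m\in P$ be squarefree forms of positive degree, none divisible by $y$, and let $Q=\langle q_1,\ldots,q_m\rangle$. Fix $h\ge2m$ and put $S=P[z_0,\ldots,z_h]$. Call the pairs $\{2t-1,2t\}$ with $1\le t\le m$ \emph{matched}, and all other two-element subsets of $\{0,\ldots,h\}$ \emph{unmatched}. Define the radical ideal
\begin{equation}\label{eq:I}
I=\langle y,z_0\rangle\ \cap\bigcap_{\{i,i'\}\text{ unmatched}}\langle z_i,z_{i'}\rangle\ \cap\ \bigcap_{t=1}^m\langle q_t,z_{2t-1},z_{2t}\rangle.
\end{equation}
With $Z=z_0z_1\cdots z_h$, set
\[
G_0=\frac{yZ}{z_0},\qquad G_i=\frac Z{z_i}\ \ (1\le i\le h),\qquad H_t=\frac{q_tZ}{z_{2t-1}z_{2t}}\ \ (1\le t\le m),\qquad L=\langle yZ,z_0Z\rangle.
\]
The next lemma is modeled on the description of symbolic powers of cover ideals of graphs in \cite[Theorem 5.1]{HHT}.

\begin{Lemma}\label{lem:generation}
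The $G_i$ and $H_t$ generate $I$, and $I^{(s)}=\sum_{0\le k\le s/2}L^kI^{s-2k}$ for all $s\ge1$.
\end{Lemma}
\begin{proof}
The ideals intersected in \eqref{eq:I} are radical complete intersections whose minimal primes are pairwise incomparable. So $I^{(s)}$ is the intersection of their $s$-th powers. In particular $G_i,H_t\in I$ and $L\subseteq I^{(2)}$.

All these ideals are graded by the exponents of $z_0,\ldots,z_h$. For $0\ne f\in P$, we have $fz^w\in I^{(s)}$ if and only if $w_i+w_{i'}\ge s$ for each unmatched pair, and $f$ is divisible by $y^{(s-w_0)_+}$ and by each $q_t^{(s-w_{2t-1}-w_{2t})_+}$. Given such an element, we find a divisor of it which is a product of generators of $L$ and of the $G_i$ and $H_t$, of total symbolic degree $s$. Put $c=(s-w_0)_+$, so that $y^c\mid f$ and $w_0\ge s-c$.

Suppose first that every $w_i\ge s/2$. Put $k=\lfloor s/2\rfloor$. Then $c\le k$, and $Z^ky^cz_0^{k-c}G_1^{s-2k}$ is a divisor.

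Otherwise $k:=w_i<s/2$ for some $i$, and $w_{i'}\ge s-k$ whenever $\{i,i'\}$ is unmatched. If $i=0$, then $(yZ)^kG_0^{s-2k}$ is a divisor. If $i\ne0$, then $c\le k$. In this case $Z^ky^cz_0^{k-c}G_i^{s-2k}$ is a divisor when $i$ lies in no matched pair. When $\{i,i'\}=\{2t-1,2t\}$, put $l=(s-k-w_{i'})_+$. Choosing $i$ with $w_i$ minimal ensures that $l\le s-2k$, and then $Z^ky^cz_0^{k-c}G_i^{s-2k-l}H_t^l$ is a divisor. The case $s=1$ gives the first assertion.
\end{proof}

\begin{Proposition}\label{prop:transfer}
Let $n,j,\delta\in\NN$ satisfy $n+j=(h-1)\delta$ and $j\le\delta$. Then
\[
I^{(2n+2\delta)}\subseteq I^{n+2\delta}\iff y^n\in Q^j.
\]
\end{Proposition}
\begin{proof}
Put $k=n+\delta$ and $r=k+\delta$. Then $j=h\delta-k$, and the containment reads $I^{(2k)}\subseteq I^r$. We say that $G_i$ \emph{omits} $z_i$, and that $H_t$ omits $z_{2t-1}$ and $z_{2t}$. In a product of $r$ generators of $I$, the exponent of $z_i$ is $r$ minus the number of factors omitting it.

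Suppose the containment holds. Then $y^kZ^k$ is a combination of those products of $r$ generators in which each $z_i$ is omitted at least $\delta$ times. Such a product has at least $\delta$ factors $G_0$. Its total number of omissions is $r$ plus the number of factors of the form $H_t$, so it has at least $(h+1)\delta-r=j$ such factors. Comparing coefficients of $Z^k$ gives $y^k\in y^\delta Q^j$, that is, $y^n\in Q^j$.

For the converse we prove the following claim, in which $k$ and $\delta$ are arbitrary.
\begin{equation}\label{eq:claim}
\text{If }0\le\delta\le k,\quad j:=h\delta-k\le\delta,\quad\text{and}\quad y^{k-\delta}\in Q^j,\quad\text{then}\quad L^k\subseteq I^{k+\delta}.
\end{equation}
Consider a generator $Z^ky^{k-c}z_0^c$ of $L^k$. Put $\delta_0=(\delta-c)_+$ and $j_0=(j-\delta+\delta_0)_+$, so that $j_0\le j_+\le\delta$. Take $\delta_0$ copies of $G_0$ and any $j_0$ factors of the form $H_t$. Since $j_0\le\delta$, we can add $h\delta-2j_0$ factors from $G_1,\ldots,G_h$ so that each of $z_1,\ldots,z_h$ is omitted exactly $\delta$ times. The number of factors is now $\delta_0+h\delta-j_0\le k+\delta$. Add copies of $G_1$ until there are $k+\delta$ factors. The $z$-monomial of the product divides $Z^kz_0^c$, and the factors $H_t$ were arbitrary, so
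\[
y^{\delta_0}Q^{j_0}Z^kz_0^c\subseteq I^{k+\delta}.
\]
If $c\le\delta$, then $y^{k-c}=y^{\delta_0}y^{k-\delta}\in y^{\delta_0}Q^{j_0}$. If $c>\delta$, then $\delta_0=j_0=0$. In both cases the generator lies in $I^{k+\delta}$, which proves \eqref{eq:claim}.

Now suppose $y^n\in Q^j$. By Lemma~\ref{lem:generation}, it suffices to show $L^{k-l}\subseteq I^{k+\delta-2l}$ for $0\le l\le k$. If $l\ge\delta$, this follows from $L\subseteq I$. If $l<\delta$, apply \eqref{eq:claim} to the pair $(k-l,\delta-l)$. This substitution preserves $k-\delta$ and replaces $j$ by $j-(h-1)l\le\min\{j,\delta-l\}$, so the hypotheses still hold.
\end{proof}

\subsection{The realization theorem}

\begin{Theorem}\label{thm:realize}
Let $(u_j)_{j\ge0}$ be a linear recurrence over an infinite field $\KK$ whose characteristic polynomial has nonzero constant term. There are a homogeneous radical ideal $I$ in a polynomial ring over $\KK$ and increasing arithmetic progressions $(s_j)$, $(r_j)$ such that
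\[
I^{(s_j)}\subseteq I^{r_j}\iff u_j=0\qquad\text{for all }j\ge0.
\]
The symbolic Rees algebra of $I$ is generated in degrees one and two, and over $\overline\KK$ the ideal $I$ defines a union of linear subspaces of codimension two and three.
\end{Theorem}
\begin{proof}
Let $D$ and $Q=\langle q_1,\ldots,q_m\rangle$ be as in Proposition~\ref{prop:binary}. We rescale exponents to meet the numerical conditions of Proposition~\ref{prop:transfer}. Choose a prime $\pi>4D+6$ and put $h=\pi+1$, so that $h\ge2m$. Choose an integer $g\ge\pi$ with $\pi\mid gD+1$. Since $g$ and $g+\pi$ are coprime, we may assume that $g$ is invertible in $\KK$. Choose $0\le\varepsilon<\pi$ with $\pi\mid g+\varepsilon$.

The forms $q_t(x^g,y^g)$ are squarefree over $\overline\KK$ and are not divisible by $y$. Let $Q'$ be the ideal they generate, and let $I$ be the ideal \eqref{eq:I} built from them. For $j\ge1$ put
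\[
n_j=g(Dj+1)+\varepsilon,\qquad\delta_j=\frac{n_j+j}{\pi}=\frac{(gD+1)j+g+\varepsilon}{\pi}.
\]
Then $\delta_j$ is an integer and $\delta_j\ge j$. The ring $P$ is free over $\KK[x^g,y^g]$ with a basis containing $y^\varepsilon$, so $y^{n_j}\in(Q')^j$ if and only if $y^{Dj+1}\in Q^j$. By Propositions~\ref{prop:transfer} and~\ref{prop:binary},
\[
I^{(2n_j+2\delta_j)}\subseteq I^{n_j+2\delta_j}\iff u_{j-1}=0.
\]
Shifting the index by one gives the progressions. The last assertion follows from Lemma~\ref{lem:generation} and \eqref{eq:I}, since binary forms split over $\overline\KK$.
\end{proof}

\begin{Example}\label{ex:lech}
Over $\KK=\FF_p(\theta)$, the sequence $u_j=(1+\theta)^j-\theta^j-1$ of Lech \cite{Lech} vanishes exactly when $j$ is a power of $p$. For the corresponding ideal,
\[
I^{(s_j)}\subseteq I^{r_j}\iff j\in\{1,p,p^2,\ldots\}.
\]
If $\beta_I$ were the sum of a linear function and an eventually periodic one, this set of indices would be eventually periodic. So the first conclusion of Theorem~\ref{thm:structure} fails in every positive characteristic. The ideal $Q$ of Proposition~\ref{prop:binary}, with $H=\langle y\rangle$, shows in the same way that Corollary~\ref{cor:CES} fails there.
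\end{Example}

\begin{Example}
Over $\QQ$, take $u_j=j-N$ with $N\in\NN$. The characteristic polynomial $(X-1)^2$ does not depend on $N$. So the polynomial ring and the progressions can be chosen independently of $N$, and the generators of the symbolic Rees algebra have bounded degrees. Yet $I^{(s_j)}\subseteq I^{r_j}$ holds only for $j=N$. Thus these numerical data cannot bound both the period and the preperiod of $\beta_I$.
\end{Example}

\section{Algorithms}\label{sec:algorithms}

In this section $S=\KK[x_1,\ldots,x_n]$ with $\KK$ computable, and we are given finitely many generators of the symbolic Rees algebra of $I$. Each $I^{(s)}$, and hence each value $\beta_I(s)$, can then be computed with Gr\"obner bases. We use the notation of Section~\ref{ss:slope} with $\fa_s=I^{(s)}$. Our reference for standard algorithms is \cite{GP}.

\begin{Lemma}\label{lem:critical}
A critical pair $(a,b)$ and an integer $e$ satisfying \eqref{eq:reduction} can be computed.
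\end{Lemma}
\begin{proof}
It suffices to recognize such triples $(a,b,e)$, since we can then search through all triples with $k\mid a$. Put $J=I^{(a)}$. We can test \eqref{eq:reduction}, and if it holds then $J\subseteq\overline{I^b}$. In that case $(a,b)$ fails to be critical exactly when $v(J)>bv(I)$ for all Rees valuations $v$, that is, when $J^j\subseteq\overline{I^{bj+1}}$ for some $j$.

Put $B=S[It,t^{-1},Jt^b]$ and $C=\bigoplus_{r\in\ZZ}\overline{I^r}t^r$. The last condition says that $Jt^b\subseteq\sqrt{t^{-1}C}$. Since $C$ is integral over $B$, it is equivalent by lying over to $Jt^b\subseteq\sqrt{t^{-1}B}$. This is a radical membership test in a finitely generated $\KK$-algebra.
\end{proof}

\begin{Proposition}\label{prop:test}
We have $\rho(I)=\rhat(I)$ if and only if $I^{(s)}\subseteq I^{\lceil bs/a\rceil-1}$ for all $1\le s<(e+1)a$.
\end{Proposition}
\begin{proof}
Put $r(s)=\lceil bs/a\rceil-1$, the largest integer less than $bs/a$. Since $\rho(I)\ge\rhat(I)=a/b$, equality holds if and only if $I^{(s)}\subseteq I^{r(s)}$ for every $s$. Suppose that $s\ge(e+1)a$ and that this containment holds for all smaller exponents. By \eqref{eq:J} and \eqref{eq:reduction},
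\[
I^{(s)}=J^eI^{(s-ea)}\subseteq\sum_{i=1}^eI^{bi}I^{(s-ia)}\subseteq\sum_{i=1}^eI^{bi+r(s-ia)}=I^{r(s)}.
\]
The proposition follows by induction on $s$.
\end{proof}

\begin{Theorem}\label{thm:resurgence}
Let $\KK$ be a computable field. There is an algorithm which computes $\rho(I)$ from a finite set of generators of the symbolic Rees algebra of $I\subset\KK[x_1,\ldots,x_n]$.
\end{Theorem}
\begin{proof}
Compute $(a,b,e)$ and run the test in Proposition~\ref{prop:test}. If it succeeds, then $\rho(I)=a/b$. Otherwise it produces $s_1$ with $\theta:=s_1/(\beta_I(s_1)+1)>a/b$, and we finish as in \cite[Proposition 2.2]{DD}. By Lemma~\ref{lem:strip}, the inequality $s/(\beta_I(s)+1)\ge\theta$ forces $s<be/(b/a-1/\theta)$. So $\rho(I)$ is the maximum of $s/(\beta_I(s)+1)$ over this finite range.
\end{proof}

\begin{Corollary}
The resurgence of every monomial ideal, and of every matroid configuration over a computable field, is computable.
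\end{Corollary}
\begin{proof}
The symbolic powers of a monomial ideal have the form $\bigcap_iQ_i^s$ for finitely many computable monomial ideals $Q_i$. Generators of the symbolic Rees algebra are then obtained by projecting a Hilbert basis of the linear Diophantine system expressing $x^w\in Q_i^s$ for all $i$; see \cite{HHT}. The ideal of a matroid configuration is a specialization of the Stanley--Reisner ideal of a matroid, and this specialization commutes with symbolic powers \cite[Theorem 3.6]{GHMN}. So it also yields generators of the symbolic Rees algebra. Apply Theorem~\ref{thm:resurgence}.
\end{proof}

We now turn to the whole containment function. By a period and a preperiod of $\beta_I$ we mean integers $T,s^*\ge1$ with $\beta_I(s+T)=\beta_I(s)+T/\rhat(I)$ for all $s\ge s^*$. Together with the slope and the values $\beta_I(s)$ for $s<s^*+T$, they determine every containment.

\begin{Lemma}\label{lem:specialize}
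If the Skolem Problem is decidable, then the zero set of a linear recurrence over $\QQ(T_1,\ldots,T_l)$ can be computed as a union of a finite set and finitely many arithmetic progressions.
\end{Lemma}
\begin{proof}
After removing finitely many initial terms, we may assume that the characteristic polynomial $\phi$ has $\phi(0)\ne0$. Let $d=\deg\phi$, and let $M$ be the least common multiple of the orders of the roots of unity of degree at most $d^2$ over $\QQ$. We treat each subsequence $(u_{Mj+i})_j$ with $0\le i<M$ separately. It has a characteristic polynomial of degree $d$, so it vanishes identically if its first $d$ terms do.

Otherwise fix a nonzero term of the subsequence. Specialize $T_1,\ldots,T_l$ to rational numbers at which $\phi$ and $u_0,\ldots,u_{d-1}$ are defined, and at which $\phi(0)$ and the fixed term remain nonzero. A quotient of two roots of the specialized $\phi$ has degree at most $d^2$. So no quotient of two distinct $M$-th powers of these roots is a root of unity. By Theorem~\ref{thm:SML}, the specialized subsequence has finitely many zeros.

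Multiplying by a suitable geometric progression makes it an integer recurrence. We bound its zeros by solving the Skolem Problem for its successive tails until one has no zero. The same bound holds for the zeros of $(u_{Mj+i})_j$, which we can now list.
\end{proof}

\begin{Theorem}\label{thm:skolem}
The following are equivalent.
\begin{enumerate}
\item There is an algorithm which, given finitely many generators of the symbolic Rees algebra of an ideal $I\subset\QQ[x_1,\ldots,x_n]$, computes the slope, a period and a preperiod of $\beta_I$.
\item The Skolem Problem is decidable.
\end{enumerate}
\end{Theorem}
\begin{proof}
Assume (2). By Lemma~\ref{lem:critical} and the proof of Theorem~\ref{thm:structure}, it suffices to compute the sets $\cZ(I^{(s_0)},r_0)$ for $a\le s_0<2a$ and $-be\le r_0\le3b$. We follow the proof of Proposition~\ref{prop:line}. Elimination gives presentations of $\cR[Y]$ and $N[Y]$, and an equation of integral dependence for $F$. We then compute a primary decomposition of $0\subseteq N[Y]$, a transcendence basis for each associated prime, and bases of the vector spaces $V_i$ of Lemma~\ref{lem:fields}. This writes each set as a finite intersection of zero sets of explicit linear recurrences over rational function fields over $\QQ$. Lemma~\ref{lem:specialize} computes these zero sets.

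Assume (1), and let $(u_j)$ be an integer linear recurrence. After inspecting and removing finitely many terms, we may apply Theorem~\ref{thm:realize}. Its proof constructs $I$ and the progressions effectively, and Lemma~\ref{lem:generation} lists generators of the symbolic Rees algebra. By (1), we can write $\beta_I(s_j)-r_j$, for $j$ beyond a known bound, as an explicit linear function of $j$ on each of finitely many residue classes. We can therefore decide whether it is ever nonnegative, that is, whether some $u_j$ is zero.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\begin{Remark}
For monomial ideals, all of $\beta_I$ can be computed without the Skolem Problem. The conditions $x^w\in I^r$ and $x^w\in I^{(s)}$ are formulas of Presburger arithmetic in $(w,r)$ and $(w,s)$. Hence so is $I^{(s)}\subseteq I^r$, and quantifier elimination describes the set of containments. This approach to monomial ideals is developed in \cite{DMMOW}. Example~\ref{ex:lech} shows that the set of containments need not be Presburger definable even for subspace arrangements.
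\end{Remark}

\begin{Remark}
We make no claim about the efficiency of our algorithms, and our results do not decide the two conjectures on asymptotic resurgence stated in \cite{DFK}. Our proofs also rely on the Noetherian hypothesis, through \eqref{eq:veronese}.
\end{Remark}

The arrangements of Section~\ref{sec:realize} have large dimension, while much of the literature concerns finite sets of points.

\begin{Question}
Does Theorem~\ref{thm:realize} have an analogue for ideals of points in $\mathbb P^2$ with Noetherian symbolic Rees algebra?
\end{Question}

\end{document}
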